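# A short elementary proof of Jones's theorem on automorphism groups of Beauville surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones proved that the automorphism group $A$ of an unmixed Beauville surface $(C_1\times C_2)/G$ has a normal subgroup $I\cong Z(G)$ such that $A/I$ embeds in $S_3\wr S_2$. He also proved that every finite abelian group occurs as $I$, both with $|A:I|=1$ and with $|A:I|=72$. His construction rests on Lucchini's theorem on $(2,3,k)$-generation of special linear groups of large rank. We prove the whole theorem from textbook facts. The main step realises any finite abelian group as the centre of a $(2,3,p)$-generated group, by lifting the two standard generators of $\mathrm{PSL}_2(p)$ and summing over translations.

## 1. Introduction

Curves are compact connected Riemann surfaces, and groups act on the left. Let $G$ be a finite group. A *triangle $G$-curve* is a curve $C$ with a faithful holomorphic action of $G$ such that $C/G\cong\mathbb P^1$ and $C\to C/G$ has exactly three branch points. We place these at $0,1,\infty$, and call the ramification indices over them the *periods*.

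An (unmixed) *Beauville surface* is a quotient $S=(C_1\times C_2)/G$, where $C_1,C_2$ are triangle $G$-curves of genus at least 2 and the diagonal action of $G$ is free. Each $z\in Z(G)$ induces an automorphism $\iota_z$ of $S$ by $(c_1,c_2)\mapsto(zc_1,c_2)$. These automorphisms form the *inner automorphism group* $I$ of $S$.

**Theorem A.** *For every Beauville surface $S$, the group $I$ is normal in $\operatorname{Aut}S$ and isomorphic to $Z(G)$, and $(\operatorname{Aut}S)/I$ embeds in $S_3\wr S_2$. In particular, $\operatorname{Aut}S$ is solvable of derived length at most $4$, and its order divides $72\,|Z(G)|$.*

**Theorem B.** *Let $H$ be a finite abelian group. Each of the following is the automorphism group of a Beauville surface whose inner automorphism group is the displayed copy of $H$:*

1. $H$ *(index 1);*
2. $H\times S_3\times S_3$ *(index 36);*
3. $H\rtimes S_2$ *(index 2);*
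4. $H\rtimes(S_3\wr S_2)$ *(index 72).*

*In the semidirect products, the generator of $S_2$ inverts $H$, and $S_3\times S_3$ centralises $H$.*

### Previous work

Theorem A and the realisation of every $H$ with indices 1 and 72 form the main theorem of Jones [J]. In the arXiv numbering, Theorem A is his Proposition 6.1, and the four cases of Theorem B correspond to his Theorems 5.7, 5.6, 6.3 and 6.4. As he records, Fuertes and González-Diez independently obtained most of the factor-preserving part of Theorem A. González-Diez and Torres-Teigell treated mixed surfaces; see the survey [F, §7.3]. Catanese and Frapporti [CF, §1] give a recent account of automorphisms of surfaces isogenous to a product.

I know of no proof of Theorem B other than Jones's. He obtains the centre $H$ from a product of groups $\mathrm{SL}_d(q)$, one for each cyclic factor of $H$. To generate these he uses Lucchini's theorem [L]: for $k\ge7$ and $d$ large in terms of $k$, every $\mathrm{SL}_d(q)$ is a quotient of the $(2,3,k)$ triangle group. Conder [Co] had earlier realised every finite abelian group as the centre of a Hurwitz group, using the theorem of Lucchini, Tamburini and Wilson [LTW] for $k=7$.

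Jones's proof also uses the following:

- Singerman's classification of inclusions between triangle groups [S], and Catanese's lifting theorem for automorphisms [Ca];
- for index 1, a Beauville structure on $S_{11}$ due to Fuertes and González-Diez;
- for index 72, generation and conjugacy data for $\mathrm{PSL}_2(25)$ and $\mathrm{PSL}_2(27)$.

### What is new

The contribution is the proof, which uses none of the results just mentioned. There are two main simplifications.

- Lemma 1 directly constructs a $(2,3,p)$-generated group $P$ with centre $H$. It treats all of $H$ at once, and it does not require us to determine the group that the generators produce. This removes the need for any generation theorem in large rank.
- One auxiliary group $Q=\mathrm{PSL}_2(q)$ then serves for all four cases, with $G=P\times Q$ or $P\times Q\times Q$. Freeness of the action is read off from orders of elements.

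We also prove Theorem A directly from the action of $\operatorname{Aut}S$ on $\mathbb P^1\times\mathbb P^1$. Jones describes the action on the branch points as an interpretation of his result. Here it gives the proof.

### Facts assumed

We use elementary group theory, including the simplicity of $\mathrm{PSL}_2(p)$ for primes $p\ge5$. We also use covering space theory, uniformisation, the Riemann–Hurwitz formula, and three classical theorems.

- **Dirichlet's theorem.** For every $m\ge1$ there are primes congruent to $1$, and primes congruent to $-1$, modulo $m$.
- **Automorphisms of the bidisc** [R, §7.3]. Every holomorphic automorphism of $\mathbb D^2$ is a product of two automorphisms of the unit disc $\mathbb D$, possibly composed with the exchange of coordinates.
- **Riemann's existence theorem** [Mi, Ch. III], in the form below.

A *triple* in $G$ is a sequence $\mathbf x=(x_1,x_2,x_3)$ of non-identity elements with $x_1x_2x_3=1$. Its *type* is the sequence $(n_1,n_2,n_3)$ of their orders. If $\mathbf x$ generates $G$, there is a triangle $G$-curve $C(\mathbf x)$ whose point stabilisers over $0,1,\infty$ are the conjugates of $\langle x_1\rangle,\langle x_2\rangle,\langle x_3\rangle$ respectively. By Riemann–Hurwitz, its genus is at least 2 when $\sum 1/n_i<1$.

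A group generated by a triple of type $(2,3,n)$ with $\gcd(n,6)=1$ is perfect. Indeed, in an abelian quotient $x_3^6=x_3^n=1$, so $x_3=1$, and then $x_1=x_2^{-1}=1$.

## 2. Proof of Theorem A

Let $\pi_i:S\to C_i/G=\mathbb P^1$ be the two projections, and put $\pi=(\pi_1,\pi_2)$. The map $C_1\times C_2\to S$ is unramified. Hence the multiple fibres of $\pi_i$ are exactly those over $0,1,\infty$, and their multiplicities are the periods of $C_i$.

Let $W$ be the group of automorphisms of $\mathbb P^1\times\mathbb P^1$ generated by the exchange of factors and by the pairs of Möbius maps permuting $\{0,1,\infty\}$. Then $W\cong S_3\wr S_2$.

The universal cover of $S$ is $\mathbb D^2$, and the fibres of $\pi_i$ are the images of the discs on which the $i$th coordinate is constant. Lift $\alpha\in\operatorname{Aut}S$ to $\mathbb D^2$. The description of $\operatorname{Aut}\mathbb D^2$ shows that $\alpha$ preserves or exchanges the two families of fibres. Thus
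$$\pi_i\circ\alpha=\mu_i\circ\pi_{\varepsilon(i)}\qquad(i=1,2)$$
for some $\varepsilon\in S_2$ and some bijections $\mu_i$ of $\mathbb P^1$.

Each $\mu_i$ is continuous, because $\pi_{\varepsilon(i)}$ is a quotient map. It is holomorphic away from $0,1,\infty$, where $\pi_{\varepsilon(i)}$ has local sections. It is therefore a Möbius map. Since $\alpha$ preserves multiplicities of fibres, $\mu_i$ permutes $\{0,1,\infty\}$. We obtain a homomorphism
$$\Phi:\operatorname{Aut}S\to W,\qquad \pi\circ\alpha=\Phi(\alpha)\circ\pi .$$
The group $W$ acts faithfully on the six branch points, three in each factor, and we have shown that
$$\Phi(\alpha)\text{ sends each branch point to one with the same period.}\tag{1}$$

It remains to find $\ker\Phi$. Over $U=(\mathbb P^1\setminus\{0,1,\infty\})^2$, the product $C_1\times C_2$ restricts to a connected Galois covering with group $G\times G$. The covering $\pi^{-1}(U)\to U$ is its quotient by the diagonal subgroup $D$, and so has deck group $N_{G\times G}(D)/D$.

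A pair $(g_1,g_2)$ normalises $D$ exactly when $g_2^{-1}g_1\in Z(G)$. So the deck transformations are the restrictions of the maps $\iota_z$, and distinct $z$ give distinct maps. Each element of $\ker\Phi$ restricts to a deck transformation on the dense set $\pi^{-1}(U)$. Hence $\ker\Phi=I\cong Z(G)$.

The last assertion of the theorem follows because $W$ has order 72 and derived length 3. ∎

## 3. The groups

Fix a finite abelian group $H$, written additively. Choose primes
$$p\equiv-1\pmod{12|H|},\qquad q\equiv1\pmod p .$$
Then $q>p\ge11$.

**Lemma 1.** *There is a finite group $P$, of order prime to $q$, which has centre isomorphic to $H$ and is generated by a triple $\mathbf a$ of type $(2,3,p)$.*

*Proof.* The group $L=\mathrm{PSL}_2(p)$ acts transitively on $\Omega=\mathbb F_p\cup\{\infty\}$. It is generated by $s(z)=-1/z$ and $t(z)=z+1$, and the elements $s,ts,t$ have orders $2,3,p$. A point stabiliser has order
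$$e=p\cdot\tfrac{p-1}{2}\equiv1\pmod{6|H|}.$$
In particular, $s$ and $ts$ have no fixed points.

*Step 1: a labelling of $\Omega$.* Take the free abelian group on $\Omega$, and impose the following relations: the generator indexed by $0$ vanishes, and the sum over each cycle of $s$ and over each cycle of $ts$ vanishes. The resulting group has torsion-free rank at least
$$(p+1)-1-\frac{p+1}2-\frac{p+1}3=\frac{p+1}6-1\ge|H|,$$
so it maps onto $H$. This gives a function $f:\Omega\to H$ which sums to zero over every cycle of $s$ and of $ts$, and whose values generate $H$. Moreover $f(0)=0$, and so $f(\infty)=0$. Thus the values $f(k)$ with $k\in\mathbb F_p^\times$ already generate $H$.

*Step 2: the group.* Define permutations of $\Omega\times H$ by
$$X(z,h)=(s(z),\,h+f(z)),\qquad T(z,h)=(t(z),\,h),$$
and let $P=\langle X,T\rangle$. The cycle conditions on $f$ give $X^2=(TX)^3=1$, and clearly $T^p=1$. So $\mathbf a=(X,(TX)^{-1},T)$ is a generating triple of type $(2,3,p)$.

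Every element of $P$ has the form
$$(z,h)\mapsto(g(z),\,h+b(z)),\qquad g\in L,\quad b:\Omega\to H,\quad \sum_{z\in\Omega}b(z)=0,$$
because $X$ and $T$ have this form and composition preserves it. We identify the kernel $B$ of the surjection $P\to L$ with an additive group of such functions $b$. The order of $P$ divides $|H|^{p+1}|L|$, which has no prime factor greater than $p$. Hence $q\nmid|P|$.

Conjugation by an element lying over $g\in L$ sends $b\in B$ to $b\circ g$. Since $L$ has trivial centre and is transitive on $\Omega$, the centre of $P$ consists exactly of the constant functions in $B$.

*Step 3: every constant lies in $B$.* Let $k\in\mathbb F_p^\times$. Reading exponents of $T$ modulo $p$, put $V=T^{1/k}XT^k$. It acts by
$$(0,h)\mapsto(k,h)\mapsto(-1/k,\,h+f(k))\mapsto(0,\,h+f(k)).$$
Its image in $L$ fixes $0$. Therefore $V^e\in B$, and the value of $V^e$ at $0$ is $ef(k)=f(k)$. Conjugating by $X$ gives a function $b\in B$ with $b(\infty)=f(k)$.

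Now consider $\bar b=\sum_{j=0}^{p-1}b\circ t^j\in B$. Since $p\equiv-1\pmod{|H|}$ and $b$ has sum zero,
$$\bar b(\infty)=p\,b(\infty)=-f(k),\qquad \bar b(z)=\sum_{w\in\mathbb F_p}b(w)=-f(k)\quad(z\in\mathbb F_p).$$
So $B$ contains the constant function $-f(k)$. These values generate $H$, and therefore $Z(P)\cong H$. ∎

The two cycle conditions in Step 1 are Manin's relations for modular symbols [Man], and Step 2 is the usual construction of a covering from voltages. No results from either theory are needed.

The next lemma is classical; compare Macbeath [Mac]. We include a proof, which uses the familiar fixed-point count for finite rotation groups.

**Lemma 2.** *The group $Q=\mathrm{PSL}_2(q)$ has generating triples $\mathbf b,\mathbf c,\mathbf d$ of types $(2,3,p)$, $(2,3,q)$, $(q,q,q)$ respectively.*

*Proof.* The matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$ generate the two unitriangular subgroups, and hence generate $Q$. Their product is non-scalar with trace $-2$, so it also has order $q$ in $Q$. This gives $\mathbf d$.

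Next put
$$x=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad u=\begin{pmatrix}\lambda&1\\0&\lambda^{-1}\end{pmatrix}.$$
The traces of $x$ and $ux$ are $0$ and $1$, so their orders in $Q$ are 2 and 3. The triple $(x,(ux)^{-1},u)$ therefore has type $(2,3,p)$ if $\lambda\in\mathbb F_q^\times$ has order $p$, and type $(2,3,q)$ if $\lambda=1$. In either case it generates a non-trivial perfect group $J$. We show that $J=Q$.

Consider the action of $Q$ on $\mathbb P^1(\overline{\mathbb F}_q)$. An element of order $q$ has exactly one fixed point, which lies in $\mathbb P^1(\mathbb F_q)$. Every other non-identity element has exactly two. Point stabilisers are solvable, so $J$ has no orbit of size 1 or 2.

Suppose that $q$ does not divide $N=|J|$. Let $e_1\ge\dots\ge e_r\ge2$ be the stabiliser orders of the non-regular orbits of $J$. Then $e_1\ge11$, since $u$ has a fixed point. Counting pairs consisting of a non-identity element and a point that it fixes gives
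$$\sum_{i=1}^r\Bigl(1-\frac1{e_i}\Bigr)=2-\frac2N .$$
Each summand lies between $1/2$ and $1-1/N$, so $r$ is 2 or 3. If $r=2$, then $e_1=N$. If $r=3$, then $\sum1/e_i=1+2/N>1$, which forces $e_2=e_3=2$ and $e_1=N/2$. Both cases give an orbit of size at most 2, a contradiction.

So $J$ contains an element of order $q$. Since $J$ fixes no point, it contains two such elements with different fixed points. After conjugation in $Q$, these points are $\infty$ and $0$. Then $J$ contains both unitriangular subgroups, so $J=Q$. ∎

We write $\mathbf x\times\mathbf y$ for the triple with entries $(x_i,y_i)$ in a direct product.

**Lemma 3.** *Each of $\mathbf a\times\mathbf b$, $\mathbf a\times\mathbf c$, $\mathbf a\times\mathbf d$ generates $P\times Q$. Each of $\mathbf a\times\mathbf b\times\mathbf c$, $\mathbf a\times\mathbf b\times\mathbf d$ generates $P\times Q\times Q$.*

*Proof.* If $J\le K\times Q$ projects onto both factors, then $J\cap Q$ is normal in the simple group $Q$. So $J=K\times Q$ as soon as $J\cap Q\ne1$.

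For the first three triples take $K=P$. Then $J\cap Q\neq1$ because $q$ divides $|J|$ but not $|P|$. For the last two take $K=P\times Q$. The $p$th power of the third entry of the triple is then a non-identity element of the last factor. ∎

## 4. Proof of Theorem B

We first construct curves with full symmetry. The idea of passing to $G\times S_3$ is Jones's [J, Lemma 4.1].

**Lemma 4.** *Let $G$ be generated by a triple $\mathbf x$ of type $(2,3,n)$, where $\gcd(n,6)=1$. Then there is a triangle $G$-curve $C^*(\mathbf x)$ with periods $(n,n,n)$ whose non-trivial point stabilisers are the conjugates of $\langle x_3\rangle$. It carries an action of $S_3$ which commutes with $G$ and permutes the three branch points faithfully.*

*Proof.* Take distinct transpositions $y_1,y_3\in S_3$, and put $\mathbf y=(y_1,y_1y_3,y_3)$. This is a generating triple of type $(2,3,2)$. Let $J\le G\times S_3$ be generated by $\mathbf x\times\mathbf y$. Since $G$ is perfect and $S_3''=1$, we have $J''=G\times1$. Hence $J=G\times S_3$.

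Let $C=C(\mathbf x\times\mathbf y)$. The $S_3$-covering $C/G\to\mathbb P^1$ has periods $(2,3,2)$, so $C/G$ has genus 0 by Riemann–Hurwitz. The three groups $\langle(x_i,y_i)\rangle$ meet $G$ in $1$, $1$ and $\langle x_3^2\rangle=\langle x_3\rangle$ respectively. Thus $C\to C/G$ has the stated stabilisers, and its branch points are exactly the points of $C/G$ over $\infty$. The group $S_3$ permutes these as it permutes the three cosets of $\langle y_3\rangle$. Take $C^*(\mathbf x)=C$. ∎

We now define the four surfaces. As in [J, Lemma 6.2], one direct factor of $G$ supplies the centre and the rest of $G$ ensures freeness.

Let $\theta$ be the automorphism of $P\times Q\times Q$ exchanging the two copies of $Q$. If this group acts on a curve $C$, let $C^\theta$ be the same curve with $g$ acting as $\theta(g)$.

| Case | $G$ | $C_1$ | $C_2$ | Periods of $C_1$ | Periods of $C_2$ |
|---|---|---|---|---|---|
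| 1 | $P\times Q$ | $C(\mathbf a\times\mathbf b)$ | $C(\mathbf a\times\mathbf d)$ | $2,3,p$ | $2q,3q,pq$ |
| 2 | $P\times Q$ | $C^*(\mathbf a\times\mathbf b)$ | $C^*(\mathbf a\times\mathbf c)$ | $p,p,p$ | $pq,pq,pq$ |
| 3 | $P\times Q\times Q$ | $C(\mathbf a\times\mathbf b\times\mathbf d)$ | $C_1^\theta$ | $2q,3q,pq$ | $2q,3q,pq$ |
| 4 | $P\times Q\times Q$ | $C^*(\mathbf a\times\mathbf b\times\mathbf c)$ | $C_1^\theta$ | $pq,pq,pq$ | $pq,pq,pq$ |

These curves exist by Lemmas 3 and 4. Each has genus at least 2, since the reciprocals of its periods sum to at most $\frac12+\frac13+\frac1{11}<1$.

### The actions are free

An element with a fixed point on $C(\mathbf x)$ is conjugate to a power of an entry of $\mathbf x$. An element with a fixed point on $C^*(\mathbf x)$ is conjugate to a power of the third entry. Recall that $\mathbf a$ and $\mathbf b$ both have type $(2,3,p)$. Recall also that every entry of $\mathbf d$, and the third entry of $\mathbf c$, has order $q$.

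In cases 1 and 2, suppose that $g=(g_0,g_1)$ has a fixed point on both curves. The fixed point on $C_1$ shows that $g_0$ and $g_1$ have the same order, which divides $6p$. The fixed point on $C_2$ shows that $g_1^q=1$. Hence $g=1$.

In cases 3 and 4, suppose that $g=(g_0,g_1,g_2)$ has a fixed point on both curves. The fixed point on $C_1$ shows that $g_0$ and $g_1$ have the same order, which divides $6p$, and that $g_2^q=1$. The fixed point on $C_1^\theta$ gives the same conditions with $g_1$ and $g_2$ exchanged. Again $g=1$.

Thus in each case $S=(C_1\times C_2)/G$ is a Beauville surface. By Section 2,
$$\ker\Phi=I\cong Z(G)=Z(P)\cong H .$$

### The automorphism groups

There are two evident sources of further automorphisms.

In cases 2 and 4, Lemma 4 gives an action of $S_3\times S_3$ on $C_1\times C_2$ commuting with $G\times G$. This action descends to $S$ and centralises $I$. The homomorphism $\Phi$ maps it isomorphically onto the subgroup $S_3\times S_3$ of $W$.

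In cases 3 and 4, an element $g\in G$ acts by $(c_1,c_2)\mapsto(gc_1,\theta(g)c_2)$. The involution $\kappa(c_1,c_2)=(c_2,c_1)$ satisfies $\kappa g\kappa=\theta(g)$. So $\kappa$ descends to $S$, and $\Phi(\kappa)$ is the exchange of factors. For $z\in Z(G)$ we have $\theta(z)=z$, so $(c_1,zc_2)$ and $(z^{-1}c_1,c_2)$ have the same image in $S$. This says that $\kappa\iota_z\kappa=\iota_z^{-1}$.

Property (1) now determines $\operatorname{Aut}S$ in each case.

1. The six periods are distinct, so $\Phi$ is trivial. Hence $\operatorname{Aut}S=I\cong H$.
2. The periods of $C_1$ differ from those of $C_2$, so no automorphism exchanges the factors. The image of $\Phi$ is $S_3\times S_3$, and $\operatorname{Aut}S\cong H\times S_3\times S_3$.
3. The three periods of each curve are distinct, so the image of $\Phi$ is $\langle\Phi(\kappa)\rangle$. Hence $\operatorname{Aut}S=I\rtimes\langle\kappa\rangle\cong H\rtimes S_2$.
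4. Conjugation by $\kappa$ exchanges the two copies of $S_3$. Together they generate a copy of $S_3\wr S_2$, which $\Phi$ maps isomorphically onto $W$. Hence $\operatorname{Aut}S\cong H\rtimes(S_3\wr S_2)$, and $I$ has index 72.

This proves Theorem B. ∎
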